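\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}
\title{On the universality of wave shapes for the scalar Kolmogorov ecological equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
\noindent We ask which shapes a monostable wave of $u_t=u_{xx}+uG(K*u)$ can have. If any compactly supported kernel is shifted far enough, the rescaled wavefronts of one fixed speed approximate every continuous non-negative function going from $0$ to $1$. For pure delay kernels and decreasing $G$ the wave is unique. Still, it can follow any prescribed graph behind its leading hump, and it can be chaotic, with hump heights that follow any prescribed sequence. These results include the KPP-Fisher and food-limited models at their minimal speed. On the unit scale, in contrast, every KPP-Fisher wave is a positive superposition of translates of one explicit pulse, whatever the kernel.
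\end{abstract}
\end{frontmatter}

\section{Introduction and main results}
\subsection{The equation and the shape problem}
\noindent The scalar Kolmogorov ecological equation
\begin{equation}\label{pde}
u_t=u_{xx}+u\,G(K*u),\qquad (K*u)(t,x)=\int u(t-s,x-y)\,K(ds,dy),
\end{equation}
describes a diffusing population whose growth rate responds to a spatiotemporal average of its density. Here $K$ is a probability measure on $\R_+\times\R$. We call $K$ a \emph{delay kernel} if it is carried by $\{y=0\}$. Throughout, $G:\R_+\to\R$ is locally Lipschitz and, for some $g>0$ and $\alpha\in(0,1]$,
\begin{equation}\label{G}
(1-u)G(u)>0\quad(u\ne1),\qquad G(u)=-g(u-1)+O(|u-1|^{1+\alpha})\quad(u\to1).
\end{equation}
Set $G^*=\max G$. Examples are the KPP-Fisher rate $1-u$, the food-limited rate $(1-u)/(1+\gamma u)$, and the rate $(1-u)(1+\gamma u)$, which has the Allee effect when $\gamma>1$.

The profile of a wave $u=\phi(x+ct)$ solves
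\begin{equation}\label{prof}
\phi''-c\phi'+\phi\,G(N*\phi)=0,
\end{equation}
where $N$ is the image of $K$ under $(s,y)\mapsto y+cs$. A bounded positive solution with $\phi(-\infty)=0$ is a \emph{semi-wavefront} if $\liminf_{t\to+\infty}\phi(t)>0$, and a \emph{wavefront} if $\phi(+\infty)=1$.

Has\'ik, Kopfov\'a, N\'ab\v elkov\'a and Trofimchuk \cite{HKNT} studied the existence, uniqueness and shape of these waves. They obtained semi-wavefronts for all $c\ge2\sqrt{G^*}$ and excluded them for $c<2\sqrt{G(0)}$. The shape is the least understood of the three questions. Monotone KPP-Fisher fronts were characterized in \cite{FZ}. With one discrete delay, non-monotone KPP-Fisher profiles oscillate slowly around $1$ \cite{DN,HT}. A further class, neither monotone nor oscillating, was found in a piecewise linear example \cite{IGT}, in the food-limited model \cite{HKNT} and in Nicholson's equation \cite{Ch}. Chaotic profiles were excluded in \cite{HKNT} for one food-limited kernel and conjectured to be absent for another.

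Each of these works describes a particular type of wave. We show that, on a large scale, the complete list of types contains everything.

\subsection{On wavefronts of arbitrary shape}
\noindent Let $\mathcal S$ be the set of continuous $f:\R\to[0,\infty)$ with $f(-\infty)=0$ and $f(+\infty)=1$, with the uniform distance. Let $K_D$ be the translate of $K$ defined by $(K_D*u)(t,x)=(K*u)(t,x+D)$.

\begin{thm}\label{T1}
Let $K$ have compact support and let $c\ge2\sqrt{G^*}$. For every $f\in\mathcal S$ and $\eta>0$ there is $D_0$ such that, for each $D\ge D_0$, equation \eqref{pde} with the kernel $K_D$ has a wavefront of speed $c$ satisfying
$$
\sup_{\tau\in\R}\Big|\phi\Big(\frac{D}{\ln D}\,\tau\Big)-f(\tau)\Big|<\eta .
$$
\end{thm}

The kernel is not adapted to $f$. By a finite covering argument, one $D_0$ serves a whole compact subset of $\mathcal S$. So a single equation, for instance
$$
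u_t(t,x)=u_{xx}(t,x)+u(t,x)\big(1-u(t,x+D)\big),
$$
has at its minimal speed wavefronts with any given number of humps, of any given heights and relative positions up to a small error, once $D$ is large. All of them coexist with a negative characteristic root at $1$, which the heuristic criterion discussed in \cite{HKNT} takes as a sign of monotonicity.

The closest earlier result is \cite[Theorem 3]{HK}, motivated by the toy model of \cite{NRRP}. It gives a three-dimensional family of fast KPP-Fisher wavefronts with an advanced argument near the first Hopf value. That paper describes the existence and uniqueness of non-monotone wavefronts for kernels with an advanced part as largely open. Theorem \ref{T1} is analogous to the local density of $s$-harmonic functions \cite{DSV}, but the mechanism is different. It rests on the accumulation of characteristic roots at large deviations of the argument, cf.\ \cite{LWY}.

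\subsection{On the shape of the unique wave in delayed models}
\noindent One might attribute Theorem \ref{T1} to non-uniqueness. Suppose therefore that $G$ is strictly decreasing and $K$ is a compactly supported delay kernel. Then the wave of each speed is unique up to translation \cite{ST}. It increases as long as it has not reached the level $1$ (Lemma \ref{wave}), so its initial part cannot be arbitrary. The remaining part can.

\begin{thm}\label{T2}
Let $G$ be strictly decreasing and $c\ge2\sqrt{G(0)}$. Let $f:[0,\infty)\to[0,\infty)$ be continuous with $f(+\infty)=1$, and let $\eta>0$. There are a compactly supported delay kernel and $L>0$ such that the unique semi-wavefront of speed $c$ is a wavefront and, after a translation,
$$
|\phi(L\tau)-f(\tau)|<\eta\qquad\text{for all }\tau\ge0 .
$$
\end{thm}

Proper semi-wavefronts can carry an infinite amount of information.

\begin{thm}\label{T3}
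Let $G$ be strictly decreasing, $c\ge2\sqrt{G(0)}$ and $0<\eta<1/4$. There are $L,S>1$ and a continuous family $K_\theta$, $\theta\in[-1,1]$, of delay kernels with piecewise linear, compactly supported densities, with the following property.

For every sequence $y_1,y_2,\dots$ in $[0,1]$ there is $\theta$ for which the unique semi-wavefront $\phi$ of speed $c$ admits points $t_0<t_1<\dots$ such that
\begin{enumerate}
\item $L\le t_{n+1}-t_n\le SL$, and $\phi<\eta$ outside the intervals $I_n=[t_n-\eta L,t_n+\eta L]$;
\item the heights $h_n=\max_{I_n}\phi$ satisfy $h_0>1$ and $|h_n/h_0-y_n|<\eta$ for all $n\ge1$;
\item on each $I_n$, $\phi$ differs by less than $\eta h_0$ from a function with a single hump.
\end{enumerate}
\end{thm}

\begin{cor}\label{ent}
For such $G$ and $c$ there is a delay kernel for which the translation flow on the $\omega$-limit set of the unique semi-wavefront has positive topological entropy.
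\end{cor}

Thus the Poincar\'e--Bendixson behaviour expected in \cite{HKNT} on the basis of \cite{MPS} fails for distributed delays, already for the minimal KPP-Fisher wave. Chaos in scalar delay equations has mostly been derived from non-monotone feedback, see \cite{LW} and the recent \cite{MG}. Here the feedback is monotone and the chaos comes from the kernel. We know of no earlier proof of a chaotic semi-wavefront for \eqref{pde}. Our proof uses the logarithmic rescaling familiar from concentration problems \cite{PB}. Spiky waves for wide kernels were studied asymptotically in \cite{Bi}.

\subsection{On a hidden complete monotonicity of KPP-Fisher waves}
\noindent The preceding theorems involve a slow variable. In the original variable, KPP-Fisher waves obey infinitely many inequalities that do not depend on the kernel.

\begin{thm}\label{T4}
Let $G(u)=1-u$, $c\ge2$, $\lambda=(c-\sqrt{c^2-4})/2$, and let $N$ be any probability measure on $\R$. Every bounded non-negative solution of \eqref{prof} has the form
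\begin{equation}\label{rep}
\phi(t)=\int_{(0,\infty)}\exp\big(\lambda t-\xi e^{\lambda t}\big)\,\varrho(d\xi)
\end{equation}
with a non-negative measure $\varrho$. In particular, $\phi$ is holomorphic in $|\Im t|<\pi/(2\lambda)$, and $|\phi(t+is)|\le\sup_\R\phi/\cos\lambda s$ there.
\end{thm}

Each integrand in \eqref{rep} is a multiple of a translate of the pulse $\exp(\lambda t-e^{\lambda t})$. For the local equation, \eqref{rep} follows from the branching representation $\phi=1-\mathbb E\exp(-We^{\lambda t})$ of the front \cite{McK,LS}. Our proof needs no such representation.

We do not study the stability of the waves above. Theorems \ref{T1}--\ref{T3} use long, non-symmetric interactions, and they leave aside the conjectures of \cite{HKNT} about two particular kernels. The existence and uniqueness theorems that we quote are stated in the Appendix.

\section{Some auxiliary results}\label{aux}
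In this section and in Section \ref{delay}, $G$ is strictly decreasing and $c\ge2\sqrt{G(0)}$. For $v\ge0$ let $\Lambda(v)$ be the smaller root of $z^2-cz+G(v)=0$. This function is continuous and strictly decreasing, and $\Lambda(1)=0$. Put $\lambda=\Lambda(0)$ and $\mu=c-\lambda$.

\begin{lem}\label{ric}
Let $u$ be a bounded positive solution on $\R$ of $u''-cu'+uG(\psi(t))=0$, where $\psi$ is continuous and $0\le\psi\le B$. Set $p=u'/u$.
\begin{enumerate}
\item[(i)] $\Lambda(B)\le p\le\lambda$. In particular, $|u'(t)|+u(t)\le C\int_t^{t+1}u$ with $C=C(B)$.
\item[(ii)] For each $b\in[0,1)$ there are $\varkappa,R>0$, depending only on $b$ and $B$, such that $p(t)\ge\varkappa$ whenever $\psi\le b$ on $[t,t+R]$.
\item[(iii)] If $(u_i,\psi_i)$ are such pairs with a common $B$, and $\psi_i$ tends locally uniformly to a constant $v$, then $p_i(0)\to\Lambda(v)$.
\end{enumerate}
\end{lem}
\begin{proof}
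Since $u$ and $u''-cu'$ are bounded, so is $u'$. Hence the equation gives
\begin{equation}\label{lam}
\lambda u(t)-u'(t)=\int_0^\infty e^{-\mu s}\big[u\,(G(0)-G(\psi))\big](t+s)\,ds\ge0 .
\end{equation}
Moreover,
\begin{equation}\label{R}
p'=-p^2+cp-G(\psi).
\end{equation}
If $p<\Lambda(B)$ at some point, then $p$ tends to $-\infty$ in finite time, which is impossible. This proves (i).

Take $\varkappa=G(b)/(2c)$. Then $p'\le-G(b)/2$ wherever $p\le\varkappa$ and $\psi\le b$. If $p(t)<\varkappa$ and $R$ is large, this forces $p(t+R)<\Lambda(B)$. So (ii) holds.

In (iii), every limit of the $p_i$ is a bounded solution of $p'=-(p-\Lambda(v))(p-c+\Lambda(v))$ on $\R$ with $p\le c/2$. The only such solution is $\Lambda(v)$. \qed
\end{proof}

A bounded positive solution of \eqref{prof} with $\phi(-\infty)=0$ will be called a \emph{wave}. We use the standard fact that a function $v$, bounded in $C^2(\R)$, has a \emph{maximizing sequence} along which $v\to\sup v$, $v'\to0$ and $\limsup v''\le0$.

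\begin{lem}\label{wave}
For each probability measure $N$ on a compact interval $[0,h]$, equation \eqref{prof} has exactly one wave, up to translation. It satisfies
\begin{equation}\label{sup}
1\le\sup\phi\le\Big(\int e^{-\lambda s}N(ds)\Big)^{-1},\qquad \int_0^\infty\phi=\infty,
\end{equation}
and $\phi'(t)>0$ whenever $\phi<1$ on $(-\infty,t]$. If the wave is normalized by $\int_{-\infty}^0\phi=1/(2\lambda)$, then $\phi(t)$ and $\int_{-\infty}^t\phi$ depend continuously on $(t,N)$, with the weak topology for $N$.
\end{lem}
\begin{proof}
Let $\phi$ be a wave and $\psi=N*\phi$. By Lemma \ref{ric}(i), $\psi(t)\ge\phi(t)\int e^{-\lambda s}N(ds)$. Along a maximizing sequence, the equation gives $\limsup\psi\le1$. This proves the upper bound.

By Lemma \ref{ric}(ii), $\limsup_{t\to+\infty}\psi(t)\ge1$, since otherwise $\phi$ would be unbounded. This gives the other two assertions in \eqref{sup}. If $\phi<1$ on $(-\infty,t]$ and $\phi'(t)\le0$, then \eqref{R} shows that $\phi$ decreases on $[t,\infty)$. Then $\sup\phi<1$, a contradiction.

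Lemma \ref{ric}(ii) also shows that $\phi$ is integrable at $-\infty$. For the normalized wave and $t\le0$ we have $\phi(t)\le\lambda\int_{-\infty}^t\phi\le1/2$. By Lemma \ref{ric}, $\phi(t)\le Ce^{\varkappa t}$ for $t\le0$, with constants depending only on $h$. Consequently, if $N_j\to N$ weakly, the normalized waves for $N_j$ are precompact and each of their limits is a normalized wave for $N$.

Waves exist for $N\in L^1$ by Theorem \ref{A}, and hence for all $N$ by approximation. They are unique by Theorem \ref{B}, and continuity follows. \qed
\end{proof}

\section{Shifted kernels: proof of Theorem \ref{T1}}
Let $N$ correspond to the unshifted kernel $K$, with $\operatorname{supp}N\subset[-r,r]$, and let $D>r$. Put
$$
\mathcal Nw(t)=\int w(t+D-s)\,N(ds).
$$
For $x=\ln\phi$ the profile equation becomes
\begin{equation}\label{x}
x''-cx'+(x')^2+G(\mathcal Ne^x)=0 .
\end{equation}
The idea is that the large part of the profile is controlled by the values of $\phi$ at distance $D$ to the right, where $\phi$ is very close to $1$. So $x$ nearly solves a linear equation even where it is not small.

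\subsection{A dense set of shapes}
\begin{lem}\label{dense}
The following functions are dense in $\mathcal S$:
$$
f(\tau)=\exp\big(e^{-\tau}(v(\tau)-1)\big),\qquad v(\tau)=\int\hat v(\theta)e^{i\theta\tau}d\theta\in\R,\qquad \hat v\in C_c^\infty(\R),
$$
where, for some $T_*>0$,
\begin{equation}\label{shape}
|v(\tau)|\le\tfrac14\quad(|\tau|\ge T_*),\qquad \int_\tau^{T_*}G(f(s))\,ds>0\quad(\tau<T_*).
\end{equation}
\end{lem}
\begin{proof}
Given an element of $\mathcal S$ and a small $\eta>0$, approximate it within $2\eta$ by a positive continuous $f_0$ such that
\begin{itemize}
\item $f_0<1$ for $|\tau|\ge T_0$;
\item $f_0=1-\eta$ on $[T_0,T_*-2]$;
\item $f_0=\exp(-e^{-\tau})$ for $|\tau|\ge T_*-1$.
\end{itemize}
We can keep $f_0|_{[-T_0,T_0]}$ fixed and take $T_*$ as large as we please. Since $G(1-\eta)>0$, the integral condition in \eqref{shape} then holds for $f_0$.

The function $v_0=e^\tau\ln f_0+1$ is continuous and supported in $|\tau|\le T_*-1$. Convolve it with a real approximate identity whose Fourier transform lies in $C_c^\infty$. The resulting $v$ tend to $v_0$ uniformly, and the corresponding $f$ tend to $f_0$ uniformly. Eventually $|v|\le1/4$, and so $G(f)>0$, for $|\tau|\ge T_*-1$. On the compact set $[-T_*,T_*-1]$ the strict inequality in \eqref{shape} persists. \qed
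\end{proof}

From now on $f$ is such a function, with $\operatorname{supp}\hat v\subset(-\Theta,\Theta)$.

\subsection{The linear equation}
The exponential $e^{zt}$ solves
\begin{equation}\label{lin}
h''-ch'=g\,\mathcal Nh
\end{equation}
if and only if $z^2-cz=g\,n(z)e^{zD}$, where $n(z)=\int e^{-zs}N(ds)$. By monotonicity this equation has exactly one negative root $-\nu$. Put $\ell=\nu D$. As $D\to\infty$,
\begin{equation}\label{nu}
\nu\to0,\qquad \nu e^{\ell}=\frac{g\,n(-\nu)}{c+\nu}\to\frac gc,\qquad\text{and hence}\qquad \ell\sim\ln D .
\end{equation}
For $z=\nu(\zeta-1)$ the characteristic equation reads
$$
e^{\ell\zeta}=(1-\zeta)\,\frac{c+\nu(1-\zeta)}{c+\nu}\cdot\frac{n(-\nu)}{n(\nu(\zeta-1))}=:e^{E(\zeta)} .
$$
On the rectangle $|\Re\zeta|\le1/2$, $|\Im\zeta|\le\Theta+1$, we choose the holomorphic branch $E$ that tends uniformly to the principal value of $\log(1-\zeta)$.

For large $D$ and $|\theta|\le\Theta$, the contraction principle gives a unique solution of $\zeta=i\theta+E(\zeta)/\ell$ in the disc $|\zeta-i\theta|\le1/4$. It satisfies
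$$
\zeta(\theta)=i\theta+\frac{\rho(\theta)}{\ell},\qquad |\rho|+|\rho'|\le C,\qquad \zeta(-\theta)=\overline{\zeta(\theta)} .
$$
Each point $\theta_j=2\pi j/\ell$ with $|\theta_j|\le\Theta$ therefore yields a characteristic root. We use the slow variables
$$
\tau=\nu t,\qquad \sigma=\tau+\ell=\nu(t+D).
$$
The real function
$$
h(t)=e^{-\tau}\big(V(\tau)-1\big),\qquad V(\tau)=\frac{2\pi}{\ell}\sum_j\hat v(\theta_j)e^{\zeta(\theta_j)\tau},
$$
solves \eqref{lin}.

\begin{lem}\label{V}
As $D\to\infty$, $V\to v$ locally uniformly. Moreover, with $C$ independent of $D$,
$$
|V|+|V'|\le Ce^{C|\tau|/\ell}\ \text{ on }\R,\qquad |V(\tau)|\le\frac{C}{\operatorname{dist}(\tau,\ell\mathbb Z)}\ \text{ for }|\tau|\le\ell .
$$
\end{lem}
\begin{proof}
Since $V$ is a Riemann sum and $|\zeta(\theta)-i\theta|\le C/\ell$, the first two assertions are immediate. For the third, write $V=(2\pi/\ell)\sum_j b_je^{2\pi ij\tau/\ell}$ with $b_j=\hat v(\theta_j)e^{\rho(\theta_j)\tau/\ell}$. For $|\tau|\le\ell$ we have $\sum|b_j-b_{j-1}|\le C$. Summation by parts gives $|V|\,|1-e^{2\pi i\tau/\ell}|\le C/\ell$. \qed
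\end{proof}

\subsection{The nonlinear solution on a half-line}
Let $T\ge T_*$, and let $t_1$ be the point where $\sigma=T$. In this subsection constants depend neither on $T$ nor on $D$, provided $D$ is large in terms of $T$. Put $\beta=\alpha/4$. By \eqref{nu} and Lemma \ref{V},
\begin{equation}\label{h}
|h'(t)|+\max_{|s|\le r}|h(t+D-s)|\le Ce^{-(1-\beta)\sigma},\qquad t\ge t_1 .
\end{equation}
We look for $x=h+y$ with $y(t)=-\int_t^\infty q$, where $q$ is continuous and
$$
\|q\|:=\sup_{t\ge t_1}e^{(1+\beta)\sigma}|q(t)|\le1 .
$$
Equation \eqref{x} holds on $[t_1,\infty)$ if
\begin{equation}\label{fix}
q(t)=\int_t^\infty e^{c(t-s)}\mathcal R(q)(s)\,ds,\qquad \mathcal R(q)=(h'+q)^2+G(\mathcal Ne^{h+y})+g\,\mathcal Nh .
\end{equation}
By \eqref{nu},
$$
|y(t)|\le\nu^{-1}\|q\|e^{-(1+\beta)\sigma}\le C\|q\|e^{-\tau-\beta\sigma},
$$
and therefore
$$
\max_{|s|\le r}|y(t+D-s)|\le Ce^{-\beta\ell}\|q\|e^{-(1+\beta)\sigma}.
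$$
Now use \eqref{G}, \eqref{h}, the local Lipschitz continuity of $G$, and the inequality $(1-\beta)(1+\alpha)\ge1+2\beta$. On the unit ball we obtain
$$
\|\mathcal R(0)\|\le Ce^{-\beta T},\qquad \|\mathcal R(q)-\mathcal R(\tilde q)\|\le C\big(e^{-\beta T}+e^{-\beta\ell}\big)\|q-\tilde q\| .
$$
The integral operator in \eqref{fix} has norm at most $1/c$. So for large $T$, equation \eqref{fix} has a solution in the unit ball. It gives a solution of \eqref{x} on $[t_1,\infty)$ with
\begin{equation}\label{asy}
x(t)=e^{-\tau}\big(V(\tau)-1+O(e^{-\beta\sigma})\big),\qquad |x'(t_1)|\le Ce^{-\beta T}.
\end{equation}

We now fix $T$ so large that $\exp(-e^T/2)\le1/4$, that $|x'(t_1)|\le c/2$, and that, by \eqref{asy} and Lemma \ref{V},
\begin{equation}\label{neg}
x(t)\le-\tfrac12e^{-\tau}\qquad\text{for }-\ell+T\le\tau\le-T .
\end{equation}
Let $D\to\infty$. By \eqref{asy} and Lemma \ref{V}, $\phi(\tau/\nu)\to f(\tau)$ locally uniformly, and $|x|\le Ce^{-\tau/2}$ for $\tau\ge0$. Together with \eqref{neg}, this gives $\phi(+\infty)=1$ and
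\begin{equation}\label{conv}
\sup_{\tau\ge-\ell+T}|\phi(\tau/\nu)-f(\tau)|\to0 .
\end{equation}

\subsection{The leading edge}
The function $\psi=\mathcal N\phi$ at $t$ depends only on $\phi|_{[t+D-r,\infty)}$. So we can continue the solution to the left in steps of length $D-r$, by solving for $p=x'$ the equation
$$
-p'=(p-c/2)^2+G(\psi)-c^2/4 .
$$
Since $G\le c^2/4$, the inequality $p\le c/2$ persists as $t$ decreases. Since $-p'\ge G(\psi)-c^2/4$, $p$ cannot escape to $-\infty$ either. Thus $\phi$ extends to a positive solution on $\R$. Integrating $cp=p'+p^2+G(\psi)$, we obtain
\begin{equation}\label{left}
x(t)\le x(t_1)+1-\frac1c\int_t^{t_1}G(\psi(s))\,ds,\qquad t\le t_1 .
\end{equation}
By \eqref{neg} and \eqref{nu}, $x(t_1)\le-2c_1/\nu$ with $c_1>0$ independent of $D$.

Let $t_2$ be the point where $\sigma=-T$. On $[t_2,t_1]$ we have $\psi(t)=f(\sigma)+o(1)$ uniformly, by \eqref{conv}. By \eqref{shape}, $\int_\sigma^TG(f)\ge0$ for all $\sigma\le T$. Hence, for large $D$, the right-hand side of \eqref{left} is at most $-c_1/\nu$ on $[t_2,t_1]$. Together with \eqref{neg} and \eqref{conv}, this gives $\phi\le1/2$ on $[t_2,t_2+D+r]$.

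Suppose that $\phi\le1/2$ on $[t',t_2+D+r]$ for some $t'\le t_2$. Then $G(\psi)\ge c_2:=\min_{[0,1/2]}G>0$ on $[t'-D+r,t_2]$. On that interval \eqref{left} gives
$$
x(t)\le-c_1/\nu-c_2(t_2-t)/c .
$$
By induction this bound holds for all $t\le t_2$. Therefore $\phi$ is a wavefront, and $\phi\le e^{-c_1/\nu}$ on $(-\infty,t_1]$. So \eqref{conv} holds with the supremum taken over $\R$.

Finally, $\nu D/\ln D\to1$, and $f(a\tau)\to f(\tau)$ uniformly as $a\to1$. In view of Lemma \ref{dense}, Theorem \ref{T1} is proved. \qed

\section{Delay kernels: the shape of the unique wave}\label{delay}
For a fixed $c$, every probability measure $N$ on $\R_+$ comes from a delay kernel. So it suffices to construct $N$.

\subsection{Wavefronts with a prescribed tail: proof of Theorem \ref{T2}}
Let $\mathbf 1$ be the indicator of $[0,\infty)$, let $\delta_0$ be the unit mass at $0$, and let $e_b(s)=e^{-s/b}\mathbf 1(s)$. On a slow scale we expect $N*\phi=\mathbf 1$, so that $N$ and $\phi$ form a Sonine pair. We first solve this relation approximately for $N$.

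\medskip\noindent\emph{Step 1: the kernel.} By approximation we may assume that $f=1+d$ on $[0,\infty)$, where $d\in C_c^\infty((-1,\infty))$ and $\min d>-1$. For small $a>0$ put $d_a(s)=d((s-1)/a)$ and $N_0=a\delta_0+(1-a)e_1$. In the convolution algebra of finite measures on $\R_+$,
$$
N_0^{-1}=a^{-1}\delta_0-(1-a)a^{-2}e_a,\qquad \Phi_0:=N_0^{-1}*\mathbf 1=\mathbf 1+(a^{-1}-1)e_a .
$$
Set
$$
Q=N_0*d_a'=a\,d_a'+(1-a)(d_a-e_1*d_a).
$$
Then $\int Q=0$, $Q*\Phi_0=d_a$, and $|Q|\le C\,1_{\operatorname{supp}d_a}+Ca\,e_1$. In particular, $\|Q\|_1\le Ca$.

The measure $N_1=N_0*(\delta_0-Q)$ has mass $1$. It equals $a\delta_0+k_1$, where $k_1$ is smooth on $[0,\infty)$ and
$$
|k_1(s)-e^{-s}|\le Ca(1+s)e^{-s}.
$$
By the Neumann series, $\|N_1^{-1}\|\le C/a$ and, uniformly,
$$
N_1^{-1}*\mathbf 1=\Phi_0+\sum_{n\ge0}Q^{*n}*d_a=\Phi_0+d_a+O(a).
$$
Cut $k_1$ off smoothly between $a^{-1/2}$ and $a^{-1/2}+1$, and multiply by a constant to restore the integral $1-a$. We obtain a compactly supported $k\ge0$, smooth on $[0,\infty)$, with $\|k-k_1\|_1=O(a^3)$.

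The probability measure $N=a\delta_0+k$ then has an inverse $a^{-1}\delta_0+\tilde k$ with $\tilde k\in L^1(\R_+)$, and $\|N^{-1}-N_1^{-1}\|=O(a)$. Hence $\Phi=N^{-1}*\mathbf 1$ satisfies
$$
\Phi(+\infty)=1,\qquad \inf_{\tau\ge0}\Phi=:4\varphi\in(0,1],\qquad \sup_{\tau\ge0}|\Phi(1+a\tau)-f(\tau)|\le Ca .
$$
Fix $a<1/2$ so small that all this holds and $Ca<\eta/2$. From now on constants may depend on $a$.

\medskip\noindent\emph{Step 2: the slow limit.} Let $\phi$ be the wave for the kernel $N$ dilated by a large factor $L$. Thus $\phi''-c\phi'+\phi G(\psi)=0$ with
$$
\psi=a\phi+W,\qquad W(t)=\int k(s)\phi(t-Ls)\,ds .
$$
By Lemma \ref{wave}, $\phi\le1/a$. Integration by parts gives $|W'|\le C/L$.

Let $0$ be the first point where $\phi=\varphi$. By Lemma \ref{ric}, $\phi(t)+\psi(t)\le Ce^{\varkappa t}$ for $t\le0$, and so $W(0)\le C/L$. Put $Y=(1-W)/a$, and let $[0,t^*)$ be the maximal interval on which $Y>2\varphi$. Then $t^*\ge L/C$.

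We claim that $\phi\ge\varphi$ on $[0,t^*)$. Otherwise $\phi(t')\le\varphi$ and $\phi'(t')\le0$ at some $t'\in[0,t^*)$. Take $R$ from Lemma \ref{ric}(ii) with $b=1-a\varphi/2$. For $t\in[t',t'+R]$ and large $L$, as long as $\phi'\le0$ we have
$$
\psi\le1-a\varphi+CR/L\le b .
$$
By \eqref{R}, the inequality $\phi'\le0$ therefore persists on the whole of $[t',t'+R]$. Lemma \ref{ric}(ii) now gives $\phi'(t')>0$, a contradiction.

Next, let $L_i\to\infty$, and take $t_i<t^*$ with $t_i\to+\infty$. Every limit $\tilde\phi$ of $\phi(t_i+\cdot)$ is a bounded non-negative solution of
$$
\tilde\phi''-c\tilde\phi'+\Pi'(\tilde\phi)=0,\qquad \Pi'(v)=v\,G\big(1+a(v-\bar Y)\big),
$$
with a constant $\bar Y\ge2\varphi$, and $\tilde\phi\ge\varphi$ on $(-\infty,0]$. The energy $\frac12(\tilde\phi')^2+\Pi(\tilde\phi)$ has derivative $c(\tilde\phi')^2$. So $\tilde\phi$ tends to an equilibrium at each end, and $\tilde\phi(-\infty)=\bar Y$. Since $\Pi(\bar Y)>\Pi(0)$, it follows that $\tilde\phi\equiv\bar Y$. Hence $\psi(t_i)\to1$.

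Thus the bounded function $\omega(\tau)=\psi(L\tau)-\mathbf 1(\tau)$ tends to $0$ uniformly on $\{|\tau|\ge\delta,\ \tau<t^*/L\}$, for every $\delta>0$. We have $\phi(L\,\cdot)=\Phi+N^{-1}*\omega$, and $N^{-1}=a^{-1}\delta_0+\tilde k$ is carried by $\R_+$. Therefore, for every $\delta>0$,
\begin{equation}\label{son}
\sup_{\delta\le\tau<t^*/L}|\phi(L\tau)-\Phi(\tau)|\to0\qquad(L\to\infty).
\end{equation}
In particular, $Y=\phi-(\psi-1)/a\ge3\varphi$ on $[\delta L,t^*)$ for large $L$. Taking $\delta$ small, we conclude that $t^*=\infty$.

\medskip\noindent\emph{Step 3: convergence to $1$.} Fix a large $L$, and let $1+y$ be any limit of translates $\phi(t_i+\cdot)$ with $t_i\to+\infty$. By \eqref{son}, $|y|_\infty\le1/2$. Put
$$
w(t)=\int k(s)y(t-Ls)\,ds,\qquad v=ay+w .
$$
The equation $y''-cy'+(1+y)G(1+v)=0$ gives $|y'|_\infty\le C|y|_\infty$. Hence $|w'|_\infty+|w''|_\infty\le C|y|_\infty/L$. Moreover,
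$$
v''-cv'+a(1+y)G(1+v)=w''-cw',
$$
and $-vG(1+v)\ge v^2/C$ for $|v|\le1/2$ by \eqref{G}. Maximizing sequences for $v$ and $-v$ now give $|v|_\infty\le C|y|_\infty/L$. On the other hand, $|y|_\infty\le\|N^{-1}\|\,|v|_\infty$. So $y=0$ if $L$ is large, and $\phi(+\infty)=1$.

By \eqref{son} and Step 1, $|\phi(L+aL\tau)-f(\tau)|<\eta$ for all $\tau\ge0$. This proves Theorem \ref{T2}, with $aL$ as the scale. \qed

\subsection{Pulses and the limit of long delays}
For $b\in[0,1)$ the concave function $F_b(U)=\int_0^UG(b+v)\,dv$ has a unique positive zero $\mm(b)$. The function $\mm$ is $C^1$ and strictly decreasing, with $b+\mm(b)>1$ and $\mm(1^-)=0$. Put $a_0=\mm(0)>1$.

Since $0<F_b'(0)\le c^2/4$, the classical theorem of \cite{KPP} gives a unique increasing solution of
\begin{equation}\label{kpp}
U''-cU'+F_b(U)=0,\qquad U(-\infty)=0,\quad U(0)=m/2,\quad U(+\infty)=m:=\mm(b).
\end{equation}
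We call $P_m=U'$ the \emph{pulse of mass} $m\in(0,a_0]$, and put $H(m)=\max P_m$.

The pulse solves $P''-cP'+PG(b+U)=0$. So $b+U\le1$ at its local maxima and $b+U\ge1$ at its local minima. Since $U$ increases, the pulse has a single hump. Lemma \ref{ric}(i) gives $H(m)\le\lambda m$. By uniqueness and compactness, $H$ is continuous.

Let $k\ge0$ be Lipschitz on $[0,\infty)$ and supported in $[0,S]$, with $k(0)=1$ and $k\ge1$ on $[0,1]$. For $L\ge1$ consider
\begin{equation}\label{u}
u''-cu'+uG(\psi)=0,\qquad \psi(t)=\int_0^\infty k(s/L)\,u(t-s)\,ds .
\end{equation}
The substitution $\phi=L\|k\|_1u$ turns \eqref{u} into \eqref{prof} with $N(s)=k(s/L)/(L\|k\|_1)$. So Lemma \ref{wave} applies.

\begin{lem}\label{bound}
The wave of \eqref{u} satisfies $u\le M_*$ and $\int_t^{t+L}u\le M_*$ for all $t$, where $M_*$ depends only on $G$ and $c$.
\end{lem}
\begin{proof}
By \eqref{sup}, $u\le(\int_0^1e^{-\lambda s}ds)^{-1}$. The function $z=cu-u'$ is positive, $z'=uG(\psi)\le C$, and $\int_{t-1}^tz\le C$. Hence $0<z\le C$. For $s\in[t,t+L]$ we have $\psi(s)\ge\int_t^su$. Therefore
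$$
-C\le z(t+L)-z(t)\le F_0\Big(\int_t^{t+L}u\Big).
$$
It remains to note that $F_0(+\infty)=-\infty$. \qed
\end{proof}

It follows that $\psi\le(S+1)M_*\max k$. So Lemma \ref{ric} applies with constants independent of $L$. Also, differentiating $\psi$ gives $|\psi'-u|\le C(k)/L$.

Now let $L_i\to\infty$, and let $k_i\to k$ uniformly, with a common $S$ and a common Lipschitz constant. Let $u_i$ be translates of the corresponding waves, and put
$$
X_i(\tau)=L_i^{-1}\ln u_i(L_i\tau),\qquad \omega_i(I)=\int_{L_iI}u_i(t)\,dt .
$$
Suppose that $\liminf\omega_i([-1,1])>0$. Along a subsequence, $X_i\to X$ locally uniformly and the measures $\omega_i$ converge vaguely to a measure $\omega$. Define
$$
\Psi(\tau)=\int_{\tau'<\tau}k(\tau-\tau')\,\omega(d\tau').
$$

\begin{lem}\label{lim}
(a) $X\le0$, the measure $\omega$ is carried by $\{X=0\}$, and $X'=\Lambda(\Psi)$ almost everywhere.

(b) Suppose that $X(\tau)=0$ and $b:=\Psi(\tau)<1$. Then $\omega(\{\tau\})=m:=\mm(b)$. Moreover, there are $t_i$ with $t_i/L_i\to\tau$ such that $u_i-P_m(\cdot-t_i)\to0$ uniformly on $L_iI$, for every compact interval $I$ that contains no other atom of $\omega$.
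\end{lem}
\begin{proof}
(a) The first two claims follow from $u_i\le M_*$ and $u_i(L_i\tau)=e^{L_iX_i(\tau)}$. If $\tau$ is not an atom, then $\psi_i(L_i\tau+\cdot)\to\Psi(\tau)$ locally uniformly. By Lemma \ref{ric}(iii), $X_i'(\tau)\to\Lambda(\Psi(\tau))$. Dominated convergence completes the proof. Note also that, by Lemma \ref{ric}(i), $u_i(L_i\tau_i)\to0$ whenever $\tau_i$ tends to a point that is not an atom.

(b) If $\tau$ were not an atom, we would have $\Psi<1$ near $\tau$. Then $X$ would be positive just to the right of $\tau$. Hence $m:=\omega(\{\tau\})>0$.

By a diagonal argument, choose $t_i^-<t_i^+$ with $t_i^\pm/L_i\to\tau$ such that
$$
\int_{t_i^-}^{t_i^+}u_i\to m,\qquad \psi_i(t_i^-)\to b,\qquad u_i(t_i^\pm)\to0 .
$$
Put $U_i(t)=\int_{t_i^-}^tu_i$. Since $|\psi_i'-u_i|\le C/L_i$, we have $\psi_i=b+U_i+o(1)$ on $[t_i^-,t_i^+]$. Integrating \eqref{u} and using $|u_i'|\le Cu_i$, we get
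$$
U_i''-cU_i'+F_b(U_i)=o(1)\qquad\text{uniformly on }[t_i^-,t_i^+].
$$
At $t_i^+$ this yields $F_b(m)=0$, that is, $m=\mm(b)$.

Define $t_i$ by $U_i(t_i)=m/2$. Then $|t_i^\pm-t_i|\to\infty$, by Lemma \ref{ric}(i). Every limit of $U_i(t_i+\cdot)$ is a non-decreasing solution of $U''-cU'+F_b(U)=0$ with values in $[0,m]$ and $U(0)=m/2$. So it is the solution of \eqref{kpp}. This limit accounts for the whole mass $m$. By Lemma \ref{ric}(i), the convergence of $u_i$ is therefore uniform on the sets stated. \qed
\end{proof}

\subsection{Chaotic semi-wavefronts: proof of Theorem \ref{T3}}
Our kernel has a plateau followed by several narrow bumps. The plateau converts the mass of a pulse into the waiting time until the next one. The bumps convert this waiting time, very sensitively, into the next mass.

\medskip\noindent\emph{Step 1: the kernels.} Choose $a_1,\dots,a_q\in(0,a_0)$ so that every $y\in[0,1]$ is at distance less than $\eta/2$ from some $H(a_j)/H(a_0)$ with $j\ge1$. Choose $0<b_1<b_2<1$ with $\mm(b_1)<\min_ja_j$, and then $A>1$ with $A\,\mm(b_2)>1$. The function
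$$
\Gamma(m)=1+|\Lambda(Am)|/\lambda,\qquad m\ge\mm(b_2),
$$
is continuous and strictly increasing. After moving $a_1,\dots,a_q$ slightly, we may assume that the numbers $r_j=\Gamma(a_j)$, $0\le j\le q$, are linearly independent over $\mathbb Q$.

Put $S=r_0+1$. Choose $\rho\in(0,1/4)$ so that
\begin{itemize}
\item the intervals $J_j=[r_j-2\rho,r_j+2\rho]$ are disjoint and lie in $(1+\rho,S)$;
\item no sum of two or more points of $J=\bigcup_jJ_j$ belongs to $J$.
\end{itemize}
The second condition can be met because only sums of at most $S$ terms matter.

Next choose $\delta>0$ so that, for all $j$ and all $m\in\mathcal A_j:=[a_j-\delta,a_j+\delta]$,
\begin{equation}\label{del}
|\Gamma(m)-r_j|\le\rho/2,\qquad b_1m/a_j<b_2,\qquad \mm(b_1m/a_j)<\min_ia_i-2\delta .
\end{equation}
For $j\ge1$ we also require $a_j+2\delta<a_0$, and $|H(m)-H(a_j)|<\eta H(a_0)/4$ on $\mathcal A_j$.

Let $\eps>0$ be small. Let $k^0$ be the piecewise linear function with $k^0(0)=1$, $k^0=A$ on $[\eps^2,1]$, and $k^0=0$ on $[1+\eps^2,\infty)$. For $\theta\in[-1,1]$ put
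$$
k_\theta=k^0+k_\theta^1,\qquad k^1_\theta(s)=\sum_{j=0}^q\frac{b_1}{a_j}\max\Big\{0,\,1-\frac{|s-r_j^\theta|}{\eps}\Big\},
$$
where $r_0^\theta=r_0+\rho\theta$ and $r_j^\theta=r_j$ for $j\ge1$. The $j$-th bump is supported in $J_j$. Also $k_\theta\le A$, and $\|k_\theta\|_1$ does not depend on $\theta$. Below, the constants in $O(\eps)$ are independent of $\eps$, $\theta$ and $L$.

Let $u$ be the wave of \eqref{u} with $k=k_\theta$, and put $M(t)=\int_{-\infty}^tu$. Set $T_0=-\infty$, and define recursively
$$
M(t_n)=M(T_n)+\frac1{2A},\qquad T_{n+1}=t_n+\frac L2,
$$
$$
m_n=M(T_{n+1})-M(T_n),\qquad s_n=\frac{t_{n+1}-t_n}{L}.
$$
By Lemma \ref{wave}, $m_n$ and $s_n$ are well defined and continuous in $\theta$.

We say that the $n$-th hump is \emph{sharp} if the following hold on $[T_n,T_{n+1}]$:
\begin{itemize}
\item $u(t)\le L^{-2}$ for $|t-t_n|\ge\eps^2L$;
\item $|u-P|\le\eps$, where $P$ is a translate of a pulse $P_m$ with $|m-m_n|\le\eps$, and $P$ attains its maximum within $\eps^2L$ of $t_n$.
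\end{itemize}

\medskip\noindent\emph{Step 2: from one hump to the next.}
\begin{lem}\label{step}
There is $C_1$ such that the following holds for all small $\eps$, all $L\ge L(\eps)$ and all $\theta$.

(a) The hump number $0$ is sharp, and $|m_0-a_0|\le\eps$.

(b) Suppose that the humps $0,\dots,n$ are sharp, that each of $s_0,\dots,s_{n-1}$ is within $\rho$ of one of $r_0,\dots,r_q$, and that $m_n\in\mathcal A_j$ for some $j$. Then the hump $n+1$ is sharp, and
$$
|s_n-\Gamma(m_n)|\le C_1\eps,\qquad \big|m_{n+1}-\mm\big(m_nk^1_\theta(s_n)\big)\big|\le C_1\eps .
$$
\end{lem}
\begin{proof}
Fix a small $\eps$. It suffices to verify the conclusions along a subsequence of an arbitrary sequence with $L\to\infty$, where $\theta$ and $n$ may vary. So we may assume that $\theta$ and $m_n$ converge, that $j$ is constant, and that Lemma \ref{lim} applies.

(a) Translate so that $t_0=0$. For $t\le0$ we have $\psi\le AM(t)\le1/2$. By Lemma \ref{ric},
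\begin{equation}\label{tail}
u(t)\le Cu(0)e^{\varkappa t},\qquad t\le0,
\end{equation}
uniformly in $L$. Since $M(0)=1/(2A)$, this bounds $u(0)$ from below. In the limit, $X(0)=0$, $X<0$ on $(-\infty,0)$ and $\Psi(0)=0$. By Lemma \ref{lim}(b), $\omega(\{0\})=a_0$. Then $\Psi\ge a_0>1$ on $(0,1]$, so $X<0$ there. Assertion (a) follows from \eqref{tail} and Lemma \ref{lim}(b).

(b) Translate so that $t_n=0$, and let $m=\lim m_n$. By sharpness, and by \eqref{tail} if $n=0$, we have $\omega([-\eps^2,\eps^2])=m$. The rest of $\omega|_{(-\infty,1/2)}$ lies within $\eps^2$ of the limit positions of the earlier humps. In particular, $X$ vanishes somewhere in $[-\eps^2,\eps^2]$.

Let $\tau_*\le\infty$ be the first zero of $X$ in $[1/2,\infty)$. Then $\omega$ vanishes on $(\eps^2,\tau_*)$. The plateaus of the earlier humps end before $\tau=0$, and at most $S+1$ humps contribute to $\Psi$ on $(0,\tau_*)$. Hence, outside a set of measure $O(\eps)$,
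$$
\Psi=Am\,1_{(0,1)}\qquad\text{on }(0,\min\{\tau_*,S\}).
$$
Since $\Psi\le(S+1)AM_*$ everywhere, on that interval
$$
X(\tau)=\Lambda(Am)\min\{\tau,1\}+\lambda\max\{\tau-1,0\}+O(\eps).
$$
Here $\Lambda(Am)\le\Lambda(A\,\mm(b_2))<0$, and $\Gamma(m)<S-1/2$. Therefore
$$
\tau_*=\Gamma(m)+O(\eps),\qquad |\tau_*-r_j|\le\rho .
$$

The distance from $\tau_*$ to any point in the support of an earlier hump is a sum of two or more points of $J$. So $k_\theta$ vanishes at that distance, and only the $n$-th hump contributes to $\Psi(\tau_*)$. Its half-width is at most $\eps^2$, while $k^1_\theta$ has Lipschitz constant $O(1/\eps)$. By \eqref{del},
$$
b:=\Psi(\tau_*)=m\,k^1_\theta(\tau_*)+O(\eps)\le b_2 .
$$
By Lemma \ref{lim}(b), $\omega$ has at $\tau_*$ an atom of mass $m'=\mm(b)\ge\mm(b_2)>1/A$. It follows that
$$
\Psi\ge b+\mm(b)-O(\eps)>1\ \text{ on }(\tau_*,\tau_*+\eps^2],\qquad \Psi\ge Am'>1\ \text{ on }[\tau_*+\eps^2,\tau_*+1].
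$$
Thus $X<0$ on $[1/2,\tau_*+1]\setminus\{\tau_*\}$. Since $m'>1/(2A)$, we conclude that $s_n\to\tau_*$ and $m_{n+1}\to m'$. The negativity of $X$ and Lemma \ref{lim}(b) show that the new hump is eventually sharp. The two estimates follow, because $\mm$ is Lipschitz on $[0,b_2]$. \qed
\end{proof}

\noindent\emph{Step 3: shooting.} We fix $\eps$ small, in terms of $\eta$ and the constants of Step 1, and then $L$ large. Given $(y_n)$, choose $j_n\ge1$ with $|H(a_{j_n})/H(a_0)-y_n|<\eta/2$, and put $j_0=0$. We construct closed intervals $[-1,1]=\Theta_0\supset\Theta_1\supset\dots$ such that
\begin{enumerate}
\item[(I$_n$)] on $\Theta_n$ the hypotheses of Lemma \ref{step}(b) hold with $j=j_n$;
\item[(II$_n$)] the continuous function $\xi_n(\theta)=s_n-r^\theta_{j_n}$ takes the values $0$ and $\eps$ on $\Theta_n$.
\end{enumerate}
Lemma \ref{step}(a) gives (I$_0$). By Lemma \ref{step}(b), $\xi_0+\rho\theta$ is uniformly small when $\eps$ is small. This gives (II$_0$).

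Assume (I$_n$) and (II$_n$), and write $j=j_{n+1}$. Where $\xi_n=0$ we have $k^1_\theta(s_n)=b_1/a_{j_n}$. So $m_{n+1}<a_j-\delta$ there, by Lemma \ref{step} and \eqref{del}. Where $\xi_n=\eps$ we have $k^1_\theta(s_n)=0$. So $m_{n+1}\ge a_0-C_1\eps>a_j+\delta$ there. Hence $m_{n+1}$ maps some closed interval $\Theta_{n+1}\subset\Theta_n$ onto $\mathcal A_j$.

On $\Theta_{n+1}$ the hump $n+1$ is sharp, and $|s_n-r_{j_n}|\le\rho/2+C_1\eps\le\rho$. This is (I$_{n+1}$). By Lemma \ref{step}, $s_{n+1}$ takes on $\Theta_{n+1}$ a value at most $\Gamma(a_j-\delta)+C_1\eps<r_j$. It also takes a value at least $\Gamma(a_j+\delta)-C_1\eps>r_j+\eps$. This gives (II$_{n+1}$).

Take $\theta\in\bigcap_n\Theta_n$ and $\phi=L\|k_\theta\|_1u$. By Theorems \ref{A} and \ref{B}, $\phi$ is the unique semi-wavefront. All its humps are sharp, $1<s_n<S$, and $m_n\in\mathcal A_{j_n}$. Outside the intervals $I_n$ we have $\phi\le\|k_\theta\|_1/L<\eta$. Finally,
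$$
h_n=L\|k_\theta\|_1\big(H(\tilde m_n)+O(\eps)\big),\qquad |\tilde m_n-m_n|\le\eps,\qquad |\tilde m_0-a_0|\le2\eps .
$$
The continuity of $H$, the choice of $\delta$ and sharpness now give assertions 1--3 of Theorem \ref{T3}. \qed

\medskip\noindent\emph{Proof of Corollary \ref{ent}.} Take $\eta=1/20$ and a sequence $y_n\in\{1/2,1\}$ that contains every finite word. Each word of length $l$ begins at infinitely many positions $n$. The corresponding translates $\phi(t_n+\cdot)$ accumulate at a point of the $\omega$-limit set, in the topology of locally uniform convergence.

Suppose that two such translates differ by less than $h_0/4$ on $[-L/2,lSL]$. Then their first $l$ intervals $I_n$ overlap in pairs, in the same order, and the paired heights differ by less than $h_0/4$. So the two words coincide. Hence the $\omega$-limit set contains $2^l$ points that are uniformly separated within time $lSL$. Its entropy is at least $(\ln2)/(SL)$. \qed

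\section{KPP-Fisher waves: proof of Theorem \ref{T4}}
Put $\psi=N*\phi$ and $\mu=c-\lambda$. By repeated differentiation of \eqref{prof}, all derivatives of $\phi$ exist and are bounded. Let $\mathcal D_j=j\lambda-d/dt$, and define
$$
\phi_0=\phi,\qquad \phi_n=\mathcal D_n\phi_{n-1},\qquad \psi_n=N*\phi_n .
$$
As in \eqref{lam},
$$
\phi_1(t)=\int_0^\infty e^{-\mu s}(\phi_0\psi_0)(t+s)\,ds .
$$
The product rule gives $\mathcal D_{j+k+2}(\phi_j\psi_k)=\phi_{j+1}\psi_k+\phi_j\psi_{k+1}$. Applying $\mathcal D_2,\dots,\mathcal D_{n+1}$ in turn to the formula for $\phi_1$, we obtain
$$
\phi_{n+1}(t)=\sum_{j=0}^n\binom nj\int_0^\infty e^{-\mu s}(\phi_j\psi_{n-j})(t+s)\,ds .
$$
Since $N\ge0$, induction shows that $\phi_n\ge0$ for all $n$.

Write $\phi(t)=zZ(z)$ with $z=e^{\lambda t}$. Then $\phi_n=\lambda^nz^{n+1}(-1)^nZ^{(n)}(z)$. So $Z$ is completely monotone on $(0,\infty)$. By Bernstein's theorem \cite[Chapter IV]{Wi}, $Z(z)=\int_{[0,\infty)}e^{-\xi z}\varrho(d\xi)$ with $\varrho\ge0$. Since $\phi$ is bounded, $\varrho(\{0\})=0$. This is \eqref{rep}.

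The function $Z$ is holomorphic for $\Re z>0$, and $|Z(z)|\le Z(\Re z)$. Hence, for $|s|<\pi/(2\lambda)$,
$$
|\phi(t+is)|\le e^{\lambda t}Z(e^{\lambda t}\cos\lambda s)\le\frac{\sup_\R\phi}{\cos\lambda s}. \qquad\qed
$$

\section*{Appendix}
The proofs of Theorems \ref{T2} and \ref{T3} use the following special cases of two published results.

\begin{thm}[{\cite[Theorem 1]{HKNT}}]\label{A}
Let $G$ be locally Lipschitz with $(1-u)G(u)>0$ for $u\ne1$. Let $N\in L^1(\R)$ be a probability density. Then \eqref{prof} has a semi-wavefront for every $c\ge2\sqrt{G^*}$.
\end{thm}

\begin{thm}[{\cite[Theorem 1]{ST}}]\label{B}
Let $F:C([-h,0])\to\R$ be continuous and bounded on bounded sets. Suppose that, on non-negative constants, $F$ vanishes only at $0$ and $1$ and is positive between them. Suppose also that, for some $p>0$, the functional $\mathcal Q(\varphi)=p\varphi(0)-F(\varphi)$ satisfies:
\begin{enumerate}
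\item[(a)] $|\mathcal Q(\varphi)-\mathcal Q(\chi)|\le C|\varphi-\chi|_\infty(|\varphi|_\infty+|\chi|_\infty)$ near $0$;
\item[(b)] $\mathcal Q(\varphi)\le\mathcal Q(\chi)$ whenever $0<\varphi\le\chi$;
\item[(c)] $\mathcal Q(\varphi)\le o(1)\,\varphi(0)$ as $\varphi\to0$ through positive functions.
\end{enumerate}
Then any two bounded positive wave profiles of $u_t=u_{xx}+F(u(t+\cdot,x))$ that have the same speed and vanish at $-\infty$ are translates of each other.
\end{thm}

For a delay kernel carried by $[0,h]$, extend $G$ by $G(0)$ to negative arguments and take $p=G(0)$. Then
$$
\mathcal Q(\varphi)=\varphi(0)\Big[G(0)-G\Big(\int\varphi(-s)K(ds)\Big)\Big].
$$
Conditions (a)--(c) hold because $G$ is locally Lipschitz and decreasing.

\end{document}
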